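# Mode-locking of mobile discrete breathers at every small rational velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the velocity of mobile discrete breathers locks to the driving frequency in the damped, harmonically forced Frenkel–Kontorova chain. For an open set of values of damping, coupling and frequency, a single sweep of the driving amplitude crosses a locking plateau for every rational velocity below a threshold. Each plateau opens with a saddle-node bifurcation of a stable resonant breather, extends beyond the period doubling that destabilizes it, and contains chaotic breathers with locked velocity. We obtain scaling laws for the plateaux, and show that a weak subharmonic force restores the resonant breather and can almost double the locking range. The results hold at weak coupling and strong, slow driving.

## I. INTRODUCTION

A chain of identical nonlinear oscillators can hold energy on a few sites without any help from disorder. The resulting solutions, discrete breathers, oscillate in time and decay exponentially in space [2]. They have been observed in Josephson ladders [3] and electrical lattices [4], where an external drive compensates the losses.

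Breathers that stay in place can be continued from the uncoupled limit, in both Hamiltonian [5] and dissipative [6] networks. Moving breathers are harder to construct. Those obtained at small amplitude in Hamiltonian Klein–Gordon chains carry a tail that need not decay [7]. In the forced and damped Frenkel–Kontorova (F-K) chain, simulations show localized mobile breathers as attractors [8].

Such a breather has two frequencies, that of the drive and that of its passage over the sites. Zueco, Martínez, Floría and Falo [1] found numerically that they synchronize: as the driving amplitude varies, the number of sites crossed per period sticks at $1/3$, $4/9$, $1/2$ and $2/3$. They also found chaotic breathers on one plateau and controlled them with a subharmonic force. Velocity locking has been proved for fronts in piecewise linear coupled map lattices [9], but we know of no published proof of this scenario for breathers.

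We prove the following for the equation studied in [1].

- *(i)* With damping, coupling and frequency fixed in an open set, there is a plateau in the driving amplitude for **every** sufficiently small rational $p/q$.
- *(ii)* The return maps of the plateaux converge to the quadratic family, uniformly in $p$. Each plateau is asymptotically at least $9/4$ times as long as the stability interval of its resonant breather, and contains locked chaos.
- *(iii)* The plateaux accumulate at one amplitude, where the locked velocity vanishes logarithmically.
- *(iv)* For even $q$, a force at half the driving frequency splits the plateau into two displaced copies.

The mechanism is a tangency between the invariant manifolds of a pinned breather and its translate. That tangencies create sinks goes back to Gavrilov and Shilnikov and to Newhouse [10]. Rescaling to a quadratic map is classical [11], and so is the ratio $9/4$ for periodic windows [12]. We use Shilnikov's cross coordinates [13]; see [14] for related renormalizations of surface maps. Our limiting system is a coupled map lattice of kicked rotors [15]. What we add is the construction of a tangency in the F-K chain, and a rescaling on the infinite lattice that is uniform in the number of hops.

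Section II states the results and derives the limiting lattice. Section III constructs the tangency, and Section IV computes the return maps. Section V proves locking, Section VI treats the subharmonic force, and Section VII discusses the scope of the results.

## II. THE F-K MODEL. RESONANT STATES AND THEIR LOCKING

### A. Resonant and locked breathers

We study

$$\ddot u_j+\alpha\dot u_j+\frac1{2\pi}\sin 2\pi u_j=C(\Delta u)_j+F\sin\omega t,\qquad j\in\mathbb Z, \tag{1}$$

where $(\Delta u)_j=u_{j+1}-2u_j+u_{j-1}$, in the phase space $\ell^\infty\times\ell^\infty$. Let $\mathcal T$ be the map over one period $T=2\pi/\omega$, and let $(\mathcal Lu)_j=u_{j+1}$.

As in [1], a state is *$(p/q)$-resonant* if it is fixed by $\mathcal L^p\mathcal T^q$. We call it *stable* if the spectrum of $D(\mathcal L^p\mathcal T^q)$ lies in the open unit disc. It then attracts all nearby initial conditions exponentially.

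A solution is a *breather locked at $p/q$* if, for some spatially uniform periodic solution $u_\infty(t)$ and some $\kappa>0$,

$$|u_j-u_\infty|+|\dot u_j-\dot u_\infty|\le \text{const}\,\big(e^{-\kappa|j-v_bt|}+e^{-\kappa t}\big),\qquad v_b=\frac pq\,\frac{\omega}{2\pi}, \tag{2}$$

for $t\ge0$, while the supremum over $j$ of the left side does not tend to zero. It is *exponentially localized* if the last term can be omitted.

### B. The locking theorems

We write $f\asymp g$ when $|f/g|$ lies between two positive constants.

**Theorem 1.** *There is a nonempty open set $\mathcal O$ of positive triples $(\alpha,C,\omega)$ with the following property. Each point of $\mathcal O$ has associated numbers $F_\infty>0$ and $\Lambda>1$. For every small $e>0$ there is $v_0>0$ such that, for all positive integers with $p/q<v_0$, there are $F_{p,q}$ and $W_{p,q}\neq0$ for which the following hold at $F=F_{p,q}+W_{p,q}M$.*

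*(a) There are $M_1,M_2$, within $e$ of $-1/4$ and $3/4$, such that for $M_1<M<M_2$ Eq. (1) has a stable, exponentially localized, $(p/q)$-resonant breather. It is born in a saddle-node bifurcation at $M_1$ and undergoes a supercritical period doubling at $M_2$.*

*(b) For $M_1<M\le2-e$, a nonempty open set of initial conditions gives breathers locked at $p/q$.*

*(c) For $M_3\le M\le2-e$, where $M_3<2$ is an absolute constant, this set contains a compact $\mathcal L^p\mathcal T^q$-invariant set of positive topological entropy. All its points are exponentially localized breathers locked at $p/q$.*

*(d) With constants independent of $p$ and $q$,*

$$F_{p,q}-F_\infty\asymp\Lambda^{-q/p},\qquad \ln|W_{p,q}|=-\Big(1+\frac1p\Big)q\ln\Lambda+O(p). \tag{3}$$

**Theorem 2.** *Add $\lambda\sin(\omega t/2+\vartheta)$ to the right side of (1). The set $\mathcal O$ and the plateaux can be chosen so that, for all but two values of $\vartheta$ mod $2\pi$, there is $b\ne0$ with the following property. Let $q$ be even and $\lambda=W_{p,q}N$, with $N$ in any fixed bounded interval, on which $v_0$ may depend. Then (a)–(c) hold with $M$ replaced by $M+bN$ for one family of solutions, and by $M-bN$ for another.*

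### C. Strong and slow driving

Let $A\cos\tau$, with $\tau=\omega t-\tau_0$, be the zero-mean periodic solution of $\ddot y+\alpha\dot y=2\pi F\sin\omega t$. Then $A=2\pi F/(\omega\sqrt{\omega^2+\alpha^2})$, and $\tau_0$ does not depend on $F$. Putting $2\pi u_j=A\cos\tau+v_j$ gives

$$v''+av'-\frac{aD}{\pi}\Delta v=-\omega^{-2}\sin(v+A\cos\tau),\qquad a=\frac\alpha\omega,\quad D=\frac{\pi C}{\alpha\omega}. \tag{4}$$

Given $K>0$ and $A_0\in2\pi\mathbb N$, let $\tilde K=\sqrt{1+K^2}$ and $\chi=\arctan K$, and choose

$$\omega^{-2}=a\tilde K\sqrt{A_0/2\pi},\qquad A=A_0+\frac\pi4+\theta,\qquad\theta=\frac K2-\chi+\frac cK. \tag{5}$$

Thus $(a,K,D,A_0)$ fix $(\alpha,C,\omega)$, and $c$ is an affine function of $F$. We take the Poincaré section at $\tau=-\tau_1$, where $\tau_1=A_0^{-1/4}$, with coordinates

$$\zeta=\frac K2(v+\theta+\chi),\qquad\eta=\frac{K}{2a}v'.$$

Define, with scalar functions acting site by site,

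$$g(x)=\frac{2c}K+K(1-\cos x)+\sin x-x,\qquad Q(\zeta)=\frac K2\,g\Big(\frac{2\zeta}K\Big),\qquad E=e^{D\Delta},\qquad H=E\circ Q. \tag{6}$$

**Lemma 1.** *Fix $K$ and $D$. As $A_0\to\infty$ and then $a\to\infty$, the map $\mathcal T$ converges to*

$$\mathcal T_\infty(\zeta,\eta)=\big(H(H(\zeta)-E\eta),\,0\big),$$

*uniformly on bounded sets of complex $(\zeta,\eta,c)$.*

*Proof.* For $-\tau_1\le\tau\le\pi-\tau_1$ put

$$I_\pm(\tau)=\omega^{-2}\int_{-\tau_1}^\tau e^{\pm iA\cos\tau'}d\tau',\qquad \Gamma(\tau,v)=\frac{I_+e^{iv}-I_-e^{-iv}}{2i}.$$

By van der Corput's lemma and stationary phase [16], the functions $I_\pm$ are uniformly bounded as $A_0\to\infty$. They tend to $a\tilde Ke^{\pm i\theta}$ for $0<\tau<\pi$. The same limit holds at the endpoint $\pi-\tau_1$, because the integral from $\pi/2$ to that point is $O(1/A_0\tau_1)=o(A_0^{-1/2})$.

With $y=v'+\Gamma$, Eq. (4) becomes

$$v'=y-\Gamma,\qquad y'=(\partial_v\Gamma-a)(y-\Gamma)+\frac{aD}\pi\Delta v .$$

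The coefficients $I_\pm$ are bounded and converge in $L^1$, so Gronwall's inequality gives convergence of the flow. In the limit, $v'$ jumps by $-a\tilde K\sin(v+\theta)$ at $\tau=0$, and then $v$ obeys (4) with zero right side.

For this linear equation, $\varrho=v'/a$ satisfies

$$\varrho'=-a\varrho+\frac D\pi\Delta v,\qquad (v+\varrho)'=\frac D\pi\Delta v.$$

Hence $\varrho(\tau)=e^{-a\tau}\varrho(0)+O(1/a)$. As $a\to\infty$, the flow over time $\pi$ therefore tends to $(v,\varrho)\mapsto(E(v+\varrho),0)$.

Equation (4) is invariant under $(v,\tau)\mapsto(-v,\tau+\pi)$. So $\mathcal T$ is the square of the half-period map followed by $v\mapsto-v$. The limit of that composition is

$$v\mapsto-E\big(v+\varrho-\tilde K\sin(v+\theta)\big),\qquad\varrho\mapsto0.$$

Since $\tilde K\sin(x-\chi)=\sin x-K\cos x$, this reads $(\zeta,\eta)\mapsto(E(Q(\zeta)-\eta),0)$. ∎

## III. A PINNED BREATHER AT THE THRESHOLD OF HOPPING

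Let $\mathcal T_\mu$ be a real-analytic family of maps commuting with $\mathcal L$. We say that it has a *hopping tangency* at $\mu=0$ if two conditions hold.

**(H1)** $\mathcal T_0$ has a fixed point $P$ with a simple multiplier $\Lambda>2$. The rest of the spectrum has modulus less than $\Lambda^{-5}$.

**(H2)** Take analytic coordinates $(z,w)$, with $z$ scalar, in which the local stable and unstable manifolds of the continuation of $P$ are $z=0$ and $w=0$. For some $Z_*>0$ and $m$, the map $G=\mathcal L\mathcal T^m$ sends $(Z_*,0)$ to a point $(0,W_*)$ at $\mu=0$. Writing $G(Z_*+s,w)=(G_1,G_2)(s,w,\mu)$, we have, after a linear rescaling of $\mu$,

$$G_1(s,0,\mu)=\mu-\gamma s^2+O(|s|^3+|\mu s|+|\mu|^2),\qquad\gamma\neq0. \tag{7}$$

The local manifolds come from the implicit function theorem in spaces of bounded sequences [17], which does not require an invertible map. They are therefore analytic, and they depend continuously on the map under uniform convergence on complex neighborhoods. Condition (7) says that $G_1(\cdot,0,\mu)$ has a nondegenerate critical point whose critical value has a simple zero in $\mu$. Hence a hopping tangency persists under small perturbations, at a nearby parameter value.

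**Proposition 1.** *For suitable $K$ and $D$, the family $\mathcal T_\infty$ has a hopping tangency, with $c$ as parameter. Consequently, for $(\alpha,C,\omega)$ in a nonempty open set $\mathcal O$, Eq. (1) has a hopping tangency at some $F=F_\infty$.*

The second statement follows from the first and Lemma 1. The range of $\mathcal T_\infty$ lies in $\eta=0$, where $\mathcal T_\infty=H^2$. The variable $\eta$ adds only $0$ to the spectrum, so it suffices to study $H$. In this section the integer $t$ counts iterates of $H$.

### A. The pinned breather

The quadratic map $f(\zeta)=\zeta^2+c$ has the repelling fixed point $\beta$ and the two-cycle $\zeta_\pm$ given by

$$\beta=\tfrac12\big(1+\sqrt{1-4c}\big),\qquad\zeta_\pm=\tfrac12\big(-1\pm\sqrt{-3-4c}\big).$$

Fix

$$\delta_0=10^{-6},\qquad c_0=-1-\delta_0,\qquad d=\beta(c_0)-\zeta_+(c_0),\qquad D=d/K^2 .$$

All estimates below are uniform as $K\to\infty$, for complex $c$ with $|c-c_0|<K^{-3/4}$.

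At $c=c_0$, every real $\zeta$ with $|\zeta|<\beta-1$ tends to $\zeta_+$ under $f^2$. Indeed, $f^2$ is even. On $(1-\beta,0]$ it is increasing and lies above the diagonal, and it contracts on a neighborhood of $\zeta_+$ containing $[0,f^2(0)]=[0,\delta_0+\delta_0^2]$. In particular, this basin contains $0$ and $\zeta_-+d=\beta-\sqrt{1+4\delta_0}$.

For $|\zeta|\le K$,

$$Q(\zeta)=c+\zeta^2\big[1+O\big((|\zeta|+|\zeta|^2)/K^2\big)\big]. \tag{8}$$

The operator $E$ is convolution with a kernel satisfying $E_0=1-2D+O(D^2)$, $E_{\pm1}=D+O(D^2)$ and $\sum_{|i|\ge2}|E_i|=O(D^2)$. Thus $H=f+O(D)$ on bounded sets.

Put $\zeta_+$ at site $0$, $\beta$ at site $1$, and $\zeta_-$ elsewhere. This is a hyperbolic fixed point of $f^2$. Its multipliers are $4\beta^2\approx10.5$ at site $1$ and $4(1+c)\approx-4\delta_0$ at all other sites. It continues to a fixed point $P$ of $H^2$. Since $4\delta_0<11^{-5}$, condition (H1) holds for large $K$.

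We shall construct the following orbit from $P$ to $\mathcal L^{-1}P$. The entries are leading-order values.

| $t$ | site 0 | site 1 | site 2 | other sites |
|---|---|---|---|---|
| $-\infty$, even | $\zeta_+$ | $\beta$ | $\zeta_-$ | $\zeta_-$ |
| $0$ | $\zeta_+$ | $K\chi$ | $\zeta_-$ | $\zeta_-$ |
| $1$ | $\zeta_-+d$ | $K^2$ | $\zeta_++d$ | $\zeta_+$ |
| $2$ | $f(\zeta_-+d)$ | $0$ | $\beta$ | $\zeta_-$ |
| $+\infty$, even | $\zeta_-$ | $\zeta_+$ | $\beta$ | $\zeta_-$ |

Site 1 makes one large excursion and gives both neighbors the same kick $d$. They oscillate in opposite phases, so the kick returns site 0 to the background and puts site 2 on the repeller.

### B. Its invariant manifolds

The point $2\chi$ is a critical point of $g$, and

$$g(2\chi+x)=Y-K(1-\cos x)+\sin x-x,\qquad Y=2K-2\chi+2c/K. \tag{9}$$

**Lemma 2.** *For complex $|x|<1/2$ there is an orbit $\zeta(t)$, $t\le0$, holomorphic in $(x,c)$, with $\zeta_1(0)=K(2\chi+x)/2$. It converges to the orbit of $P$ as $t\to-\infty$. Every site $j\ne1$ stays within $O(1/K)$ of the point $\zeta_\pm$ prescribed by $P$.*

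*Proof.* On the convex set $\{\operatorname{Re}y>1,\ |y|<2K\}$, Eq. (8) gives an inverse branch $Q^{-1}(y)=\sqrt{y-c}\,(1+O(1/K))$. Its derivative has modulus at most $0.4$, and its values lie in $\{\operatorname{Re}\zeta>1.3,\ |\zeta|<2\sqrt K\}$. Put

$$y(t)=E_0^{-1}\Big[\zeta_1(t+1)-\sum_{i\ne1}E_{1-i}Q(\zeta_i(t))\Big].$$

We obtain an orbit by solving, for $t\le-1$,

$$\zeta_1(t)=Q^{-1}(y(t)),\qquad\zeta_j(t+1)=E_{j-1}y(t)+\sum_{i\ne1}E_{j-i}Q(\zeta_i(t))\quad(j\ne1). \tag{10}$$

Restrict $\zeta_1(t)$ to $\{\operatorname{Re}\zeta\ge1.2,\ |\zeta|\le1.9K\}$. Restrict each other unknown to the disc of radius $1/200$ about $\zeta_-$, or of radius $1/40$ about $\zeta_+$, according to its phase. Measure its distances in units of that radius.

In these units $|Q'|\le0.41$ on both discs. The coupling terms have size $O(DK)=O(1/K)$ and Lipschitz constant $O(D)$. So (10) defines a holomorphic self-map that contracts the supremum norm by $1/2$. This gives the orbit and the $O(1/K)$ bound.

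Now start the iteration from the orbit of $P$, changing only $\zeta_1(0)$. After $\ell$ iterations, only times $t\ge-\ell$ are affected, and the distance to the limit is $O(K2^{-\ell})$. This proves convergence as $t\to-\infty$. ∎

Let $\bar w$ collect the values of the sites $j\neq2$ obtained by applying $f^2$ to the row $t=2$ of the table, at $c=c_0$.

**Lemma 3.** *On a complex neighborhood of $(\bar w,c_0)$ independent of $K$, the stable manifold of $\mathcal L^{-1}P$ contains a holomorphic graph*

$$\zeta_2=S(w,c)=\beta(c)+O(D),\qquad w=(\zeta_j)_{j\ne2}.$$

*Orbits on this graph stay within $O(D)$ of the corresponding uncoupled orbits.*

*Proof.* Prescribe $w$ and seek a bounded forward orbit. For the uncoupled map $f$, take $\zeta_2\equiv\beta$. By Section III A, the other sites converge to the two-cycle, in the phases of $\mathcal L^{-1}P$.

The linearized problem has a bounded inverse on bounded sequences. For $j\ne2$ we solve forward, since products of derivatives decay exponentially. For $j=2$ we solve backward, since $2\beta>1$.

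As $H=f+O(D)$, the implicit function theorem gives a unique nearby solution with the stated bounds. It eventually remains in a small neighborhood of the saddle orbit, and hence converges to it. ∎

### C. The tangency

We first choose $K$ so that site 1 returns near $0$. Let $X=E_0Y$ at $c=c_0$, so that $X=2K-2\chi+O(1/K)$. For a large integer $\ell$, write $X=2\chi+2\pi\ell+x_0$. By (9), at $c=c_0$,

$$g(X)=2\chi-K(1-\cos x_0)+\sin x_0+O(1/K).$$

As $K$ increases, $x_0$ passes continuously from $-1$ to $0$, and $g(X)$ changes sign. At a zero, $x_0=-\sqrt{2\pi/K}\,(1+o(1))$. There are therefore arbitrarily large $K$ for which, at $c=c_0$,

$$g(X)=0,\qquad g'(X)=\sqrt{2\pi K}\,(1+o(1)). \tag{11}$$

We use only these values of $K$.

Put $x=K^{-4/3}s$, with $|s|<2$, and continue the orbit of Lemma 2 forward. By the *variation* of a quantity we mean its value at $s$ minus its value at $s=0$.

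At $t=0$, the sites $j\ne1$ have variation $O(K^{-7/3})$, by Lemma 2 and the Schwarz lemma. By (9),

$$Q(\zeta_1(0))=\tfrac12KY-\tfrac14K^{-2/3}s^2+O(K^{-3}).$$

Since $E_1KY/2=d+O(1/K)$, the sites $j\ne1$ take the tabulated values at $t=1$, up to $O(1/K)$. Their variation is still $O(K^{-7/3})$. At site 1,

$$\frac{2\zeta_1(1)}K=X-\tfrac12K^{-5/3}s^2+O(K^{-7/4}).$$

Using (11) and $g''=O(K)$, we get

$$Q(\zeta_1(1))=-\frac{\sqrt{2\pi}}4K^{-1/6}\big(s^2+o(1)\big).$$

Hence $\zeta_1(2)=O(K^{-1/6})$, and the other sites vary by $O(K^{-13/6})$. More precisely, the variation of $\zeta_2(2)$ is

$$-\frac{\sqrt{2\pi}}4\,d\,K^{-13/6}\big(s^2+o(1)\big).$$

Site 1 is now near the critical point $0$ of $Q$, so $Q(\zeta_1(2))$ varies by only $O(K^{-1/3})$. At $t=3$ and $t=4$, all sites $j\ne2$ therefore vary by $O(K^{-1/3})$. Their effect on $\zeta_2$, and on $S$ by Cauchy's estimate, is $O(DK^{-1/3})=O(K^{-7/3})$. Each of these two steps multiplies the variation of $\zeta_2$ by $2\beta+o(1)$.

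The splitting function $J(s,c)=\zeta_2(4)-S(w(4),c)$ thus satisfies

$$J(s,c)-J(0,c)=-\sqrt{2\pi}\,\beta^2d\,K^{-13/6}\big(s^2+o(1)\big). \tag{12}$$

Starting from $\zeta_2(1)=\zeta_+(c)+d+O(1/K)$, we also obtain

$$J(0,c)=(2\beta)^3\big[\zeta_+(c)+d-\beta(c)\big]+O(1/K). \tag{13}$$

The bracket vanishes at $c_0$, where its derivative is close to $-1+1/\sqrt5\ne0$.

By (12) and Rouché's theorem, $J(\cdot,c)$ has exactly one critical point in $|s|<1$, and it is nondegenerate. By (13), the critical value has exactly one zero in $|c-c_0|<K^{-3/4}/2$, and it is simple. Both are real, by conjugation symmetry.

It remains to identify this with (H2). The parameter $s$ is a regular coordinate on the unstable manifold, because $\zeta_1(0)$ determines it. For large $m'$, the functions $\zeta_2-S(w,c)$ and $z\circ\mathcal LH^{2m'}$ vanish locally on the same hypersurface.

Both have nonzero derivative in $\zeta_2$. For the second function, a zero derivative would give a bounded tangent orbit starting in the $\zeta_2$ direction, which the proof of Lemma 3 excludes. Their ratio is therefore analytic and nonzero. After orienting $z$ so that $Z_*>0$, we have (H2). This proves Proposition 1. ∎

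## IV. THE RETURN MAP ON A PLATEAU

**Proposition 2.** *Suppose that $\mathcal T_\mu$ has a hopping tangency, and fix $R>0$. Whenever $q/p$ is large enough, there are an integer $n=q/p+O(1)$, real numbers $\mu_*$ and $\sigma_*$, and real-analytic local coordinates $(\xi,\tilde w)$ with the following property. For $\mu=\mu_*+\sigma_*^2M/\gamma$, the map $\mathcal L^p\mathcal T^q$ is*

$$(\xi,\tilde w)\mapsto\big(M-\xi^2+O(\varepsilon),\ O(\varepsilon)\big),\qquad\varepsilon=\Lambda^{-n/2}, \tag{14}$$

*on the complex domain $|\xi|,|M|,\|\tilde w\|<R$. Moreover,*

$$\mu_*\asymp\varepsilon^2,\qquad C_1^{-p}\varepsilon^{p+1}\le|\sigma_*|\le C_1^p\varepsilon^{p+1}.$$

*All constants are independent of $p$ and $q$.*

We build an orbit with $p$ hops. The first passes through the fold of $G$, and the others pass beside it. Below, $C_1$ denotes a constant that may change from line to line.

### A. Waiting near the pinned breather

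Choose an adapted norm and a small $r$. On the complex domain $|z|,\|w\|,|\mu|<r$ we have $\mathcal T(z,w)=(\nu z,\hat w)$, where

$$\nu=\Lambda(\mu)+O(|z|+\|w\|),\qquad\|\hat w\|\le\rho\|w\|,\qquad\rho<\Lambda^{-5}.$$

Prescribe $w_0=W$ and $z_k=Z$ in this domain. The equations $z_i=z_{i+1}/\nu(z_i,w_i)$ and $w_{i+1}=\hat w(z_i,w_i)$ form a contraction, uniformly in $k$. Their solution satisfies $|z_i|\le r(2/3)^{k-i}$ and $\|w_i\|\le r\rho^i$. Multiplying the factors $\nu$ gives holomorphic functions

$$z_0=\psi_k(Z,W)=Z\Lambda(\mu)^{-k}h_k(Z,W,\mu),\qquad w_k=\varphi_k(Z,W), \tag{15}$$

with $\|\varphi_k\|\le r\rho^k$ and $h_k=1+O(r)$. Fix $r$ so that $|h_k-1|\le1/100$.

By moving along the heteroclinic orbit and increasing $m$, we may assume $Z_*,\|W_*\|<r/10$. Choose $r_1<Z_*/100$ so that $G$ is bounded and holomorphic for $|s|,\|w\|,|\mu|<r_1$, with $\|G_2-W_*\|<r/10$.

A hop followed by $k$ periods of waiting is the map $\mathcal T^kG$. It sends $(Z_*+s,w)$ to $(Z_*+s',w')$ whenever

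$$G_1(s,w)=\psi_k\big(Z_*+s',G_2(s,w)\big),\qquad w'=\varphi_k\big(Z_*+s',G_2(s,w)\big). \tag{16}$$

Let $\iota=\operatorname{sign}\gamma$. We use the waiting time $n$ for the first hop, and times $k_2,\dots,k_p\in\{n+\iota,n+2\iota\}$ for the others. The total time is

$$q=p(m+n)+\sum_{i=2}^p(k_i-n).$$

The sum takes $p$ consecutive integer values. So every large $q/p$ is realized, with $n=q/p+O(1)$.

Restrict $\mu$ to the disc $|\mu-Z_*\varepsilon^2|<Z_*\varepsilon^2/10$. For $|k-n|\le2$ we then have $\Lambda(\mu)^k=\Lambda^k(1+O(\varepsilon))$. By (15) and Cauchy's estimate, for $|Z-Z_*|<r_1$,

$$\psi_k=O(\varepsilon^2),\qquad\partial_Z\psi_k\asymp\varepsilon^2,\qquad\varphi_k=O(\varepsilon^{10}).$$

### B. The hops beside the fold

Let $k\in\{n+\iota,n+2\iota\}$. Put $|w|_*=\varepsilon^{-3}\|w\|$, and take $|s'|<r_1$ and $|w|_*<1$. For $s=O(\varepsilon)$, the first equation of (16) becomes

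$$\frac{s^2}{\varepsilon^2}=\frac{Z_*}\gamma\Big[\frac\mu{Z_*\varepsilon^2}-\Lambda^{n-k}(1+\varrho)\Big]+O(\varepsilon),$$

where $\varrho$ does not depend on $s$ or $w$, and $|\varrho|\le0.03$.

Since $\Lambda>2$, the real part of the bracket has the sign of $\gamma$ and is bounded away from zero. Rouché's theorem gives a unique root near $\varepsilon$ times the principal square root. Thus

$$s=\Psi_k(s',w),\qquad w'=\Phi_k(s',w),$$

where these functions are holomorphic and real for real data, with $\Psi_k\asymp\varepsilon$ and $|\Phi_k|_*=O(\varepsilon^7)$.

Differentiating (16) gives

$$(\partial_sG_1-\partial_W\psi_k\,\partial_sG_2)\,\partial_{s'}\Psi_k=\partial_Z\psi_k .$$

The first factor is $-2\gamma s+O(\varepsilon^2)\asymp\varepsilon$. Together with Cauchy's estimates, this gives, on the domain of half the size and in the norm $|\cdot|_*$,

$$\partial_{s'}\Psi_k\asymp\varepsilon,\qquad\partial_w\Psi_k=O(\varepsilon),\qquad D\Phi_k=O(\varepsilon^7). \tag{17}$$

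We now join the first waiting period to the remaining $p-1$ hops. Given $|s'|<r_1/2$ and $\|W-W_*\|<r/2$, put $s_{p+1}=s'$ and solve

$$w_2=\varphi_n(Z_*+s_2,W),\qquad s_i=\Psi_{k_i}(s_{i+1},w_i),\qquad w_{i+1}=\Phi_{k_i}(s_{i+1},w_i)\quad(2\le i\le p).$$

By (17), this is a contraction in the supremum norm, uniformly in $p$. Define

$$U(s',W)=\psi_n(Z_*+s_2,W)=O(\varepsilon^2),\qquad V(s',W)=w_{p+1}=O(\varepsilon^{10}).$$

We claim that

$$C_1^{-p}\varepsilon^{p+1}\le|\partial_{s'}U|\le C_1^p\varepsilon^{p+1},\qquad\|\partial_WV\|\le(C_1\varepsilon^7)^p. \tag{18}$$

First vary $s'$ with $W$ fixed. We have $|\delta w_2|_*\le|\delta s_2|$. If $|\delta w_i|_*\le|\delta s_i|$, then (17) gives $\delta s_i\asymp\varepsilon\,\delta s_{i+1}$ and $|\delta w_{i+1}|_*\le|\delta s_{i+1}|$. Induction and $\partial_Z\psi_n\asymp\varepsilon^2$ give the first estimate.

Next vary $W$ with $s'$ fixed, so that $\delta s_{p+1}=0$. If $|\delta s_{i+1}|\le|\delta w_{i+1}|_*$, then (17) gives $|\delta w_{i+1}|_*\le C_1\varepsilon^7|\delta w_i|_*$ and $|\delta s_i|\le|\delta w_i|_*$. Backward induction ends with $|\delta w_2|_*\le C_1\varepsilon^7\|\delta W\|$, which gives the second estimate.

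### C. The hop through the fold

The full return map $\mathcal L^p\mathcal T^q$ is given by

$$G_1(s,w)=U\big(s',G_2(s,w)\big),\qquad w'=V\big(s',G_2(s,w)\big). \tag{19}$$

Put $w_\circ(s)=V(s,W_*)$ and

$$\Xi(s,s',\mu)=G_1\big(s,w_\circ(s)\big)-U\big(s',G_2(s,w_\circ(s))\big).$$

This function differs from $G_1(s,0,\mu)$ by $O(\varepsilon^2)$ on a fixed neighborhood of $s=s'=0$. Hence $\partial_s\Xi(s,s,\mu)=0$ has a unique small root $s_c(\mu)=O(\varepsilon^2)$. At $(s_c,s_c)$,

$$\Xi_{ss}=-2\gamma+O(\varepsilon^2),\qquad\Xi_{ss'},\ \Xi_{s's'}=O(\varepsilon^2).$$

For $s'=s_c$ we have $s_2=O(\varepsilon)$. Equations (7) and (15) therefore give

$$\Xi_0(\mu):=\Xi(s_c,s_c,\mu)=\mu-Z_*\varepsilon^2h_n(Z_*,W_*,0)+O(\varepsilon^3). \tag{20}$$

So $\Xi_0$ has a unique zero $\mu_*$ in the parameter disc. It is real and lies in the inner half of the disc, where $\Xi_0'=1+O(\varepsilon)$.

Let $\sigma(\mu)=-\partial_{s'}\Xi(s_c,s_c,\mu)$ and $\sigma_*=\sigma(\mu_*)$. This is a value of $\partial_{s'}U$, so it obeys (18). Since $\sigma=O(\varepsilon^2)$ on a disc of radius $\asymp\varepsilon^2$, we also have $\sigma'=O(1)$ near $\mu_*$. Introduce

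$$\mu=\mu_*+\frac{\sigma_*^2}\gamma M,\qquad s=s_c(\mu)+\frac{\sigma_*}\gamma\xi,\qquad w=w_\circ(s)+\sigma_*^3\tilde w .$$

For bounded $M$, we get $\sigma(\mu)=\sigma_*(1+O(\sigma_*))$.

The first equation of (19) says that $\Xi=O(\sigma_*^3)$. Expanding about $(s_c,s_c)$ and dividing by $\sigma_*^2/\gamma$, we find

$$M-\xi^2-\xi'=O(\varepsilon).$$

Rouché's theorem gives a unique solution $\xi'$ in $|\xi'|<R^2+R+1$, holomorphic in the other variables.

Finally, (18) and $p+1\le2p$ give

$$\|\tilde w'\|\le r\,\frac{\sup\|\partial_WV\|}{|\sigma_*|^3}\le(C_1\varepsilon)^p=O(\varepsilon).$$

This proves Proposition 2. ∎

## V. LOCKING AND UNLOCKING

We now prove Theorem 1. For odd $q$, apply Proposition 2 to $\mathcal T$. For even $q$, apply it to $\mathcal T^2$, which also has a hopping tangency, with $\Lambda^2$ and $q/2$ in place of $\Lambda$ and $q$. In both cases $\mu$ is a constant multiple of $F-F_\infty$, and the estimates on $\mu_*$ and $\sigma_*$ give (3).

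### A. Bifurcations inside the plateau

By Cauchy's estimates, the errors in (14) are small together with their derivatives.

The map $\xi\mapsto M-\xi^2$ has an attracting fixed point for $-1/4<M<3/4$. It has a nondegenerate saddle-node at the left end and a nondegenerate supercritical period doubling at the right end. These persist in (14), where the remaining spectrum is close to zero. This gives the resonant state and the bifurcations in (a). Its basin supplies the open set in (b) for $M_1<M<M_2$.

For $0\le M\le2-e$, let $B_M=(1+\sqrt{1+4M})/2$. Choose $e'\in(0,1/10)$ with $M\le B_M-2e'$ throughout this range. Since $B_M\ge1$,

$$M-(B_M-e')^2\ge-B_M+\tfrac32e'.$$

So the interval $|\xi|\le B_M-e'$ is mapped into itself with a uniform margin. For small $\varepsilon$, the open box $|\xi|<B_M-e'$, $\|\tilde w\|<1$ is therefore forward invariant under $\mathcal L^p\mathcal T^q$.

At $M=2$, consider the inverse branches $f_\pm(\xi)=\pm\sqrt{2-\xi}$. The compositions $f_+^4$ and $f_+^3f_-$ contract $[1/2,3/2]$ onto disjoint subintervals of its interior. All intermediate images lie in $[-1.3,1.8]$. Thus the fourth iterate has a uniformly expanding horseshoe. It persists for $M$ near $2$ and under the small $C^1$ perturbation (14), inside the invariant box. This gives the set in (c).

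### B. Localization

It remains to prove (2). Consider the ball

$$\mathcal B=\{\,|\zeta_j-\zeta_-|\le1/200,\ |\eta_j|\le1/200\ \text{ for all }j\,\}.$$

On $\mathcal B$, the chain rule gives $\|D\mathcal T_\infty\|\le0.031\times3.1<1/8$ for large $K$. Shrinking $\mathcal O$ if necessary, we may assume that $\mathcal T$ maps $\mathcal B$ into itself, with $\|D\mathcal T\|\le1/4$. Its fixed point $y_\infty$ is spatially uniform by uniqueness, and it defines $u_\infty$.

At even times, the orbit constructed in Section III is within $O(1/K)$ of $\zeta_-$ outside the sites $0,1,2$. For small $r$ and $r_1$, the orbits of Section IV follow translates of this orbit closely. So after $\ell$ periods they are bounded, and satisfy the inequalities defining $\mathcal B$ outside three sites $j_\ell,j_\ell+1,j_\ell+2$. Here $|j_{\ell+1}-j_\ell|\le1$, and $j_\ell-\ell p/q$ is bounded.

Let $y_\ell$ be the difference between such an orbit and $y_\infty$, and let $\Pi_\ell$ set those three sites to zero. Then

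$$y_{\ell+1}=\mathcal A_\ell\Pi_\ell y_\ell+R_\ell,\qquad R_\ell=\mathcal T(y_\infty+y_\ell)-\mathcal T(y_\infty+\Pi_\ell y_\ell),$$

where $\mathcal A_\ell$ is an average of $D\mathcal T$ over a segment in $\mathcal B$.

Use the norms $\|y\|_\ell=\sup_je^{\kappa|j-j_\ell|}|y_j|$. Conjugation by these weights changes the linearization of (1) by $O(\kappa)$, uniformly along real solutions. For small $\kappa$ we therefore have $\|\mathcal A_\ell\|_\ell\le1/3$, and $\|R_\ell\|_\ell$ is uniformly bounded. Passing from $\|\cdot\|_\ell$ to $\|\cdot\|_{\ell+1}$ costs at most $e^\kappa\le3/2$.

Iterating, $y_\ell$ is the sum of a term that is $O(4^{-\ell})$ in the supremum norm and a term bounded in $\|\cdot\|_\ell$. This gives (2), after reducing $\kappa$ if necessary. For the resonant state and the horseshoe, we can send the initial time to $-\infty$, which removes the first term. At every return, one site is near $\beta$ rather than $\zeta_-$, so the excitation does not decay. This proves Theorem 1. ∎

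## VI. THE EFFECT OF A SUBHARMONIC FORCE

We now prove Theorem 2. The added force contributes $B\cos(\tau/2+\vartheta')$ to the uniform response $A\cos\tau$. Here $B$ is a constant multiple of $\lambda$, and $\vartheta'-\vartheta$ is constant.

In the proof of Lemma 1, this only adds a smooth factor to the oscillatory integrals. After $t$ reflections $v\mapsto-v$, the phase of the kick is

$$\theta_t=\theta+B\cos(\pi t/2-\vartheta').$$

Use $\theta_t$ in the definition of $\zeta$ at time $t$. The term $2\theta$ that produced $c$ is then replaced by $\theta_t+\theta_{t+1}$. So the limit is the lattice (6), with $c$ replaced by

$$c_t=c+\epsilon\cos(\pi t/2+\pi/4-\vartheta'),\qquad\epsilon=KB/\sqrt2 .$$

Take $|\epsilon|<K^{-3/4}$. The estimates of Section III used only that the parameter is within $O(K^{-3/4})$ of $c_0$. They remain valid when the two-cycle and the repeller are replaced by their period-four continuations under $\zeta\mapsto\zeta^2+c_t$.

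Let $\hat\zeta(t)$ be the continuation of the background, so that $\hat\zeta(1)\approx\zeta_+$, and let $\hat\beta(t)$ be that of the repeller. Equation (12) is unchanged, and (13) becomes

$$J(0)=(2\beta)^3\big[\hat\zeta(1)+d-\hat\beta(1)\big]+O(1/K).$$

The linear response to the complex modulation $\delta c_t=i^t$ is

$$\delta\hat\beta(1)=\frac i{i-2\beta},\qquad\delta\hat\zeta(1)=\frac{1-2i\zeta_-}{1+4\zeta_+\zeta_-}.$$

For the second formula, use

$$\delta\hat\zeta(1)=1+2\zeta_-\big(-i+2\zeta_+\,\delta\hat\zeta(-1)\big),\qquad\delta\hat\zeta(-1)=-\delta\hat\zeta(1).$$

The first response has modulus less than $1/3$, and the second has modulus greater than $2$. By Cauchy's estimate, the error $O(1/K)$ contributes only $O(K^{-1/4})$ to the derivative in $\epsilon$. Thus, for some phase, the critical value of $J$ has a nonzero derivative in $\epsilon$.

This property passes to the forced chain for large $a$ and $A_0$. For its two-period map, (7) acquires a term $b_1(\vartheta)\lambda$. The coefficient $b_1$ is linear in $(\cos\vartheta,\sin\vartheta)$ and is not identically zero, so it vanishes at exactly two phases.

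In Section IV we may treat $\lambda$ exactly as we treated $\mu$, on a disc whose radius is a small multiple of $\varepsilon^2$. Equation (20) acquires the term $b_1\lambda$, and $\partial_\lambda\Xi_0=b_1+O(\varepsilon)$. For $\lambda=W_{p,q}N$, we therefore obtain (14) with $M+bN$ in place of $M$, where $b\ne0$ is a constant multiple of $b_1$. Section V applies as before, with $u_\infty$ of period $2T$.

Finally, a time shift by $T$ reverses the sign of $\lambda$. This gives the second family. ∎

Theorem 2 has two direct consequences. At any amplitude in the chaotic range (c), the choice $N=-M/b$ produces a stable resonant breather, using a force of the order of the plateau width. If instead $|bN|$ is slightly less than $9/8$, the two copies just overlap. Together they cover a locking interval almost twice as long as the one in (b).

## VII. CONCLUDING REMARKS AND SUMMARY

In one sweep of the driving amplitude, the F-K chain has a locking plateau for every small rational velocity, with the same internal structure on each. By (3), the velocities on these plateaux obey

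$$\frac{2\pi v_b}\omega\sim\frac{\ln\Lambda}{\ln(1/|F-F_\infty|)}\qquad(F\to F_\infty),$$

where $\Lambda$ is the unstable Floquet multiplier of a pinned breather.

The set $\mathcal O$ has small $\alpha$, $C$ and $\omega$, and $F_\infty$ is large. It is far from the values simulated in [1]. The threshold $v_0$ is not explicit, and the plateaux are exponentially narrow in $q$. We do not claim that they fill an interval or form a monotone staircase.

Two observations of [1] are recovered only in part. The chaotic set in (c) lies in a trapping region where the velocity is locked, but we have not shown that it is an attractor. The edge $M_1$ has the multiplier $+1$ required for type I intermittency, but we have not shown that orbits are reinjected after leaving the laminar region.

Sections IV and V use only a hopping tangency and a stable uniform background to which the outer sites stay close. Verifying these conditions at moderate coupling, for instance with rigorous numerics, would extend the results toward the regime of the simulations.
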